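\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\seeapp}[1]{\noindent\textit{Proof:} Appendix~\ref{#1}.\medskip}

\begin{document}
\title{On the Exact Conditions for Information Consistency\\ in the Normal Linear Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Bayes factor is information consistent if it becomes decisive when the estimated effect grows without bound at a fixed sample size. Conjugate priors are known to lack this property, and certain fat-tailed mixtures to have it. This paper locates the dividing line. For a precise hypothesis we give a necessary and sufficient condition for every prior on the standardized effect, and another for unimodal priors that depend on the variance in any way. For a one-sided hypothesis we show that, under a weak form of unimodality, the Bayes factor is up to constants a ratio of two unrestricted marginal likelihoods. This yields the exact condition for all scale mixtures of conjugate priors, whatever their covariance matrix. When two or more coefficients are tested, it is not the moment condition given in the literature. The Zellner--Siow prior can fail it, and so can a prior with no moments at all.
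\end{abstract}

\section{Introduction}
Jeffreys (1961) asked that a Bayes factor should reject a null hypothesis with certainty when the $t$-statistic becomes infinite. The requirement is now called \emph{information consistency}, and it is one of the standard criteria for choosing a prior (Bayarri et al., 2012). Mulder, Berger, Pe\~na and Bayarri (2017), henceforth MBPB, showed that conjugate priors violate it in precise, one-sided and multiple tests. They proposed scale mixtures as a remedy and gave a single moment condition on the mixing distribution for all three problems. For one-sided tests the matter turns out to be more delicate.

\begin{example}\label{ex1}
Test $H_0:\theta_1\le0,\ \theta_2\le0$ against its complement, with two orthonormal predictors and three observations. Use $\pi(\sigma^2)\propto\sigma^{-2}$ and the prior of Zellner and Siow (1980), which satisfies the hypotheses and the moment condition of Lemma 7 of MBPB. Fix the residuals and let $\hat\theta=(\log R,-R)$ with $R\to\infty$. The $t$-statistic for $\theta_1$ tends to $+\infty$, yet $B_{10}\to1/3$ (Appendix~\ref{appEx}). In the limit the Bayes factor favors the hypothesis that the data contradict.
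\end{example}

The known results concern particular families of priors. Liang et al.\ (2008) gave a sufficient moment condition for mixtures of $g$-priors. MBPB extended it to any prior covariance matrix, and stated it as necessary and sufficient when the two variance priors have equal degrees of freedom. When the alternative has more degrees of freedom they obtained a necessary condition and results for polynomial tails. Their one-sided result assumes a sign condition on the posterior mean. Gronau et al.\ (2020) discuss the moment condition for general priors in the univariate $t$-test. For priors with several scale parameters, sufficient conditions are due to Som et al.\ (2014, Theorem 5.1), for block orthogonal designs, and to Porwal and Rodr\'iguez (2024, Theorems 4.1 and 4.2).

Our goal is to replace these results by conditions that are both necessary and sufficient, for all designs and all prior degrees of freedom, and without a parametric form for the prior. The main result is Theorem~\ref{main}, which gives the order of the posterior probability of any one-sided hypothesis uniformly over all data. It leads to Theorem~\ref{mixone}, which removes the sign condition of MBPB and corrects their criterion. We also show that the shape restriction in Theorem~\ref{main} cannot be dropped.

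Section~\ref{model} sets out the model and the priors. Precise, one-sided and multiple tests are treated in Sections~\ref{precise}, \ref{onesided} and~\ref{multiple}, and Section~\ref{concl} concludes. Definitions and lemma numbers of MBPB refer to their 2017 arXiv version.

\section{The Linear Model and the Priors}\label{model}
We use the orthogonal parametrization of MBPB,
\[
\y=X_\theta\theta+X_\gamma\gamma+\epsilon,\qquad \epsilon\sim N(0,\sigma^2\Sigma),\qquad X_\theta'\Sigma^{-1}X_\gamma=0 .
\]
Here $\Sigma$ is known, the design has full rank $K<n$, and $\theta\in\R^r$ contains the tested coefficients. The prior on $\gamma$ is flat, and
$\pi_t(\sigma^2)\propto(\sigma^2)^{-\nu_t/2-1}\exp\{-\nu_ts_t^2/(2\sigma^2)\}$ with $\nu_t\ge0$. The index $t=0$ refers to the hypothesis $\theta=0$, and $t=1$ to the unrestricted model and its truncations. Let $x=\hat\theta$, let $s_\y^2>0$ be the residual sum of squares, and put
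\[
f_t=n-K+\nu_t,\qquad N_t=f_t+r,\qquad S_t=s_\y^2+\nu_ts_t^2,\qquad N=N_1,\qquad S=S_1 .
\]
With $\I=X_\theta'\Sigma^{-1}X_\theta$, write $\ip ab=a'\I b$ and $\|a\|^2=\ip aa$. Also write $|a|=\max_j|a_j|$ and $\one=(1,\dots,1)'$.

Given a proper prior $\pi(\mathrm d\theta\mid\sigma)$, the posterior probability of $H\subset\R^r$ is $m_H/m$, where $m=m_{\R^r}$ and
\begin{equation}\label{mH}
m_H(x,S)=\int_0^\infty\!\!\int_H\sigma^{-N-1}\exp\Big\{-\frac{S+\|x-\theta\|^2}{2\sigma^2}\Big\}\,\pi(\mathrm d\theta\mid\sigma)\dd\sigma .
\end{equation}
A prior is \emph{standardized} if $\theta=\sigma\delta$, where $\delta$ is independent of $\sigma$ and has a proper distribution $\Pi$. For a cone $H$ we then have
\begin{equation}\label{mstd}
m_H(x,S)=\int_0^\infty\tau^{N-1}e^{-S\tau^2/2}\int_He^{-\|\tau x-\delta\|^2/2}\,\Pi(\mathrm d\delta)\dd\tau .
\end{equation}
It is an \emph{independence prior} if $\theta$ itself is independent of $\sigma$.

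We call a density $p$ \emph{quasi-unimodal} if there is $c\in(0,1]$ such that
\begin{equation}\label{QU}
p(\delta')\ge c\,p(\delta)\quad\text{whenever }|\delta_j'|\le c|\delta_j|\text{ for all }j .
\end{equation}
An important case is the mixture
\begin{equation}\label{mix}
\delta\mid g_1,\dots,g_r\sim N(0,D\Omega D),\qquad D=\mathrm{diag}(\sqrt{g_1},\dots,\sqrt{g_r}),
\end{equation}
with $\Omega$ positive definite and any joint distribution of the $g_j>0$. It satisfies \eqref{QU} with $c^2=\lambda_{\min}(\Omega)/\lambda_{\max}(\Omega)$, because each normal component does. The family includes block $g$-priors and the horseshoe (Carvalho et al., 2010). The \emph{scale mixtures} of MBPB are the case $g_1=\dots=g_r=g$.

All limits in $x$ are taken with $s_\y^2$ fixed. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote bounds up to positive constants, which may depend on the design and the priors but not on $x$. In statements made \emph{for all data} they do not depend on $S$ either.

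\section{Testing a Precise Hypothesis}\label{precise}
The Bayes factor of $H_1:\theta\ne0$ against $H_0:\theta=0$ is a constant multiple of $(S_0+\|x\|^2)^{N_0/2}m(x,S)$.

\begin{definition}
The precise test is information consistent if $B_{10}\to\infty$ as $|x|\to\infty$.
\end{definition}

\subsection{Arbitrary standardized priors}
Put $v=x/(S+\|x\|^2)^{1/2}$, which ranges over the open unit ball. For $\|v\|\le1$ define
\[
J_H(v)=\int_H\ip v\delta_+^{\,N-1}\exp\big\{-\tfrac12\big(\|\delta\|^2-\ip v\delta^2\big)\big\}\,\Pi(\mathrm d\delta),\qquad J=J_{\R^r}.
\]
For a unit vector $u$, $J(u)$ is the $(N-1)$th moment of the prior along the ray through $u$, with a Gaussian penalty for the distance from that ray.

\begin{theorem}\label{arb}
For every standardized prior, every cone $H$ with $\Pi(H)>0$, and all data,
\begin{equation}\label{order}
m_H(x,S)\asymp(S+\|x\|^2)^{-N/2}\{1+J_H(v)\}.
\end{equation}
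The precise test therefore behaves as follows.
\begin{enumerate}
\item If $\nu_0>\nu_1$, it is information consistent.
\item If $\nu_0=\nu_1$, it is information consistent if and only if $J(u)=\infty$ for every unit vector $u$.
\item If $\nu_0<\nu_1$, it is information consistent if and only if $(1-\|v\|^2)^{(\nu_1-\nu_0)/2}J(v)\to\infty$ as $\|v\|\uparrow1$.
\item If $\nu_0\le\nu_1$, the condition $E\|\delta\|^{f_0}=\infty$ is necessary. It is also sufficient if $\nu_0=\nu_1$ and $\Pi$ is elliptically symmetric about $0$.
\end{enumerate}
\end{theorem}
\seeapp{appArb}

\begin{remark}
By part 4, the failure that MBPB found for conjugate priors extends to every standardized prior with a finite moment of order $n-K+\nu_0$. For $r=1$, part 2 is Jeffreys's moment condition (see also Gronau et al., 2020), imposed on each tail separately.
\end{remark}

\subsection{Unimodal priors with any dependence on the variance}
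For unimodal priors only one direction matters, and the prior need not be standardized. Let $\bar\pi(\sigma)\propto\sigma^{-f_1-1}e^{-S/(2\sigma^2)}$ be the posterior of $\sigma$ based on the residuals alone, and put $\bar p(\theta)=\int p(\theta\mid\sigma)\bar\pi(\sigma)\dd\sigma$.

\begin{theorem}\label{dep}
Let $\nu_0\le\nu_1$, and let the conditional prior densities $p(\theta\mid\sigma)$ satisfy \eqref{QU} with a common $c$. The precise test is information consistent if and only if
\[
t^{N_0}\,\bar p(t\one)\to\infty\quad\text{as }t\to\infty .
\]
\end{theorem}
\seeapp{appDep}

For an independence prior $\bar p$ is just the prior density. The theorem thus settles every quasi-unimodal independence prior in every dimension. MBPB treated the normal prior and, using Fan and Berger (1992), the univariate $t$ prior. If $\nu_0>\nu_1$, every independence prior is information consistent (Appendix~\ref{appOff}).

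\subsection{Mixtures of conjugate priors}
For the prior \eqref{mix}, define
\[
\Lambda(G)=E\Big[\min\{G,\,1+\min_jg_j\}^{N/2}\prod_{j=1}^r(1+g_j)^{-1/2}\Big].
\]

\begin{theorem}\label{mixprec}
Under \eqref{mix}, for any $\nu_0$, $\nu_1$, $\Omega$ and design, the precise test is information consistent if and only if $G^{(\nu_0-\nu_1)/2}\Lambda(G)\to\infty$ as $G\to\infty$.
\end{theorem}
\seeapp{appMix}

For a scale mixture, $\Lambda=U+W$, where
\begin{equation}\label{UW}
U(G)=E\big[(1+g)^{f_1/2};\,1+g\le G\big],\qquad W(G)=G^{N/2}E\big[(1+g)^{-r/2};\,1+g>G\big].
\end{equation}
When $\nu_0=\nu_1$ we recover the condition $E(1+g)^{f_1/2}=\infty$ of MBPB. When $\nu_0<\nu_1$ the theorem closes the case left open by their Lemmas 2 and 3. For instance, a mixing density of order $g^{-1-f_0/2}\log g$ is decided by neither lemma, and it is information consistent.

\begin{remark}
If $\nu_0=\nu_1$, the criterion is $E[(1+\min_jg_j)^{N/2}\prod_j(1+g_j)^{-1/2}]=\infty$. For an orthonormal design this is the sufficient condition in Theorem 4.1 of Porwal and Rodr\'iguez (2024). Theorem~\ref{mixprec} shows that this form of their condition is necessary and sufficient for every design.
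\end{remark}

\section{One-Sided Hypothesis Testing}\label{onesided}
Let $\Theta_0=\{\theta:\theta_j\le0\text{ for all }j\}$, and let $\Theta_1$ be its complement. The priors under the two hypotheses are truncations of one encompassing prior (Klugkist and Hoijtink, 2007). We take it to be a standardized or independence prior that gives both sets positive probability. Then $B_{10}$ is a constant multiple of $m_{\Theta_1}/m_{\Theta_0}$. The next definition is Definition 2 of MBPB.

\begin{definition}\label{def2}
The one-sided test is information consistent if $B_{10}\to\infty$ as $\max_jx_j\to\infty$, and $B_{10}\to0$ as $\max_jx_j\to-\infty$.
\end{definition}

Let $H^*$ be whichever of $\Theta_0$ and $\Theta_1$ does not contain $x$. Its distance from $x$ in the maximum norm is $d=|\max_jx_j|$. The definition asks that $P(H^*\mid\y)\to0$ as $d\to\infty$.

\subsection{Arbitrary priors}
Suppose first that the direction of $x$ stays away from the boundary between the hypotheses. The one-sided test is then equivalent to the precise test, with no sign condition and no restriction on shape.

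\begin{theorem}\label{off}
Fix $\eta>0$. For every standardized or independence prior, and for $|x|\ge1$ and $d\ge\eta|x|$,
\[
P(H^*\mid\y)\asymp\{|x|^Nm(x,S)\}^{-1}.
\]
For a standardized prior and a unit vector $u\notin\partial\Theta_0$, the probability $P(H^*\mid\y)$ tends to $0$ along all sequences with $|x|\to\infty$ and $x/\|x\|\to u$ if and only if $J(u)=\infty$. In particular, if $r=1$, the test is information consistent if and only if $E\delta_+^{f_1}=E\delta_-^{f_1}=\infty$.
\end{theorem}
\seeapp{appOff}

\subsection{Unimodal priors}
For $r\ge2$, Definition~\ref{def2} also covers sequences along which $d$ is much smaller than $|x|$. To treat them, fix a mesh $h>0$. For $k\in(\mathbb Z\setminus\{0\})^r$ define the cell
\[
C_k=\{\delta:\ \mathrm{sgn}\,\delta_j=\mathrm{sgn}\,k_j\ \text{ and }\ (|k_j|-1)h<|\delta_j|\le|k_j|h\ \text{ for all }j\}.
\]
We call $\Pi$ \emph{coarsely unimodal} if it is carried by the cells and, for some $h>0$ and $c\in(0,1]$,
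\begin{equation}\label{CU}
\Pi(C_{k'})\ge c\,\Pi(C_k)\quad\text{whenever }|k_j'|\le\max\{1,c|k_j|\}\text{ for all }j .
\end{equation}
Every quasi-unimodal density has this property (Appendix~\ref{appMain}), so all the mixtures \eqref{mix} do. Since only the masses of cells are involved, the class also contains shifted $t$ priors and the product inverse moment priors of Johnson and Rossell (2012). Define
\[
F(z)=\sup\{\Pi(C_k):|k_j|h\ge|z_j|\text{ for all }j\},\qquad A(z,T)=\int_0^T\tau^{N-1}F(\tau z)\dd\tau .
\]

\begin{theorem}\label{main}
Let the prior be standardized and coarsely unimodal. Let $H$ be a nonempty union of orthants and $d_H=\inf_{\theta\in H}|x-\theta|$. Then, for all data,
\begin{equation}\label{red}
m_H(x,S)\asymp A\big(x,(S+d_H^2)^{-1/2}\big)\qquad\text{and}\qquad P(H\mid\y)\asymp\frac{m(x,S+d_H^2)}{m(x,S)} .
\end{equation}
The one-sided test is information consistent if and only if
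\begin{equation}\label{OS}
\lim_{\lambda\to\infty}\ \inf_{z\in Z}\ \frac{A(z,\lambda)}{A(z,1)}=\infty,\qquad Z=\{z\in[0,\infty)^r:z_j=1\text{ for some }j\}.
\end{equation}
\end{theorem}
\seeapp{appMain}

In words, a constraint acts on the marginal likelihood like adding the squared distance from the constraint to the residual sum of squares. One might hope that the unrestricted marginal likelihood decides the one-sided test for every prior. This is false.

\begin{theorem}\label{nogo}
Let $r=2$ and $\I=I_2$. For any $n>K$ and $\nu_1\ge0$ there are two standardized priors whose marginal likelihoods $m$ agree within a factor of $2$ for all data, and of which exactly one is information consistent for the one-sided test.
\end{theorem}
\seeapp{appNogo}

\subsection{Mixtures of conjugate priors}
For scale mixtures, \eqref{OS} reduces to a comparison of the two truncated moments in \eqref{UW}.

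\begin{theorem}\label{mixone}
Let $\theta\mid g,\sigma^2\sim N(0,g\sigma^2\Omega)$, with any positive definite $\Omega$ and any distribution of $g>0$.
\begin{enumerate}
\item If $r=1$, the one-sided test is information consistent if and only if $E(1+g)^{f_1/2}=\infty$.
\item If $r\ge2$, it is information consistent if and only if there is $C<\infty$ with $U(G)\le C\,W(G)$ for all $G\ge1$.
\end{enumerate}
\end{theorem}
\seeapp{appMixOne}

The condition in part 2 says that $\Lambda$ has positive increase in the sense of Bingham et al.\ (1987), whereas the moment condition only says that $\Lambda$ is unbounded. Lemma 7 of MBPB is therefore correct for $r=1$, but its sufficiency part fails for $r\ge2$. Its proof treats a positive coordinate of the normalized posterior mean as bounded away from zero, which excludes sequences like the one in Example~\ref{ex1}.

\begin{example}
Let $1+g$ equal $G_i=2^{2^i}$ with probability proportional to $i^{-2}$, for $i\ge1$. Every moment of $g$ of positive order is infinite. However, $U(G_i)\gtrsim i^{-2}G_i^{(N-r)/2}$ and $W(G_i)\le G_i^{N/2-r}$, so $U/W$ is unbounded. For $r\ge2$ the one-sided test is information inconsistent at every sample size.
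\end{example}

\subsubsection{Practical implications for polynomial tails}
Suppose that the coefficients in \eqref{mix} are divided into blocks, each with its own $g$. Let these be independent, with a density of order $g^{-1-\kappa_l/2}$ at infinity in block $l$, where $\kappa_l>0$. Put $\kappa=\sum_l\kappa_l$.

\begin{corollary}\label{blocks}
These priors are information consistent exactly in the cases listed in the first two rows of Table~\ref{tab}.
\end{corollary}
\seeapp{appBlocks}

\begin{table}[ht]
\centering
\caption{Necessary and sufficient conditions for information consistency, with $f_t=n-K+\nu_t$. The last row follows from Theorems~\ref{dep} and~\ref{indone}.}\label{tab}
\medskip
{\small\begin{tabular}{lccc}
\hline
Prior & Precise, $\nu_0=\nu_1$ & Precise, $\nu_0<\nu_1$ & One-sided\\
\hline
All blocks of size one & $\kappa\le f_1$ & $\kappa<f_0$ & $\kappa\le f_1$\\
Some block of size at least two & $\kappa\le f_1$ & $\kappa<f_0$ & $\kappa<f_1$\\
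Multivariate $t_\kappa$, independent of $\sigma$ & $\kappa<f_1$ & $\kappa<f_0$ & $\kappa<f_1$\\
\hline
\end{tabular}}
\end{table}

Take $\nu_0=\nu_1=0$. The Zellner--Siow prior has one block and $\kappa=1$. It needs $n\ge K+1$ for the precise test, but $n\ge K+2$ for a one-sided test with $r\ge2$. Independent Cauchy priors on the standardized coefficients need $n\ge K+r$ for both tests. The block hyper-$g$ prior of Som et al.\ (2014), with $k$ blocks and parameter $a$, needs $n\ge K+k(a-2)$ for the precise test, whatever the design.

Theorem~\ref{main} also gives rates. For a single block and $d\ge1$, it combines with \eqref{radial} below to give
\[
P(H^*\mid\y)\asymp
\begin{cases}
d^{-(f_1-\kappa)}&\text{if }\kappa<f_1,\\
\log(2|x|/d)\big/\log(2|x|)&\text{if }\kappa=f_1 .
\end{cases}
\]
The exponent reflects the known loss of $\kappa$ degrees of freedom when a polynomial-tailed prior conflicts with the data (O'Hagan and Pericchi, 2012; Som et al., 2014, Corollary 3.1; Gagnon, 2023). When none are left, one very large coefficient can inflate the posterior of $\sigma$ enough to hide the sign of another.

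\subsection{Independence priors}
For scale mixtures that are independent of $\sigma$, the dimension causes no such difficulty.

\begin{theorem}\label{indone}
Let $\theta\mid g\sim N(0,g\Omega)$ independently of $\sigma$, with any distribution of $g>0$, and let $p$ be the density of $\theta$. For every $r$, the one-sided test is information consistent if and only if $t^Np(t\one)\to\infty$ as $t\to\infty$.
\end{theorem}
\seeapp{appInd}

\section{Multiple Hypothesis Testing}\label{multiple}
Now compare the three hypotheses $\{0\}$, $\Theta_0\setminus\{0\}$ and $\Theta_1$, as in Definition 3 of MBPB.

\begin{definition}
The multiple test is information consistent if, as $d\to\infty$, the Bayes factors of the hypothesis containing $x$ against both of the others tend to infinity.
\end{definition}

\begin{corollary}
For the priors of Theorems~\ref{main} and~\ref{indone}, the multiple test is information consistent if and only if the precise and one-sided tests both are. If $\nu_0\ge\nu_1$, consistency of the one-sided test alone is necessary and sufficient.
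\end{corollary}

\noindent\textit{Proof:} One-sided consistency is part of the definition. Given it, $m_H/m\to1$ for the hypothesis $H$ containing $x$. What remains is that $|x|^{N_0}m(x,S)\to\infty$ whenever $d\to\infty$. These sequences include $x=t\one$, and this direction decides the precise test. For the first class of priors this follows from \eqref{red} and $A(x,T)\ge A(|x|\one,T)$. For the second it follows from \eqref{sandwich} if $\nu_0\le\nu_1$, and the precise test is always consistent if $\nu_0>\nu_1$. Finally, by Theorem~\ref{off}, one-sided consistency gives $t^Nm(t\one,S)\to\infty$, which suffices when $N_0\ge N$. \hfill$\square$

\section{Conclusions}\label{concl}
The first conclusion is that information consistency of the precise test is decided by the prior mass along rays. For unimodal priors one ray is enough, and the design plays no role. Independent scale parameters each use up degrees of freedom, so a prior can have very fat marginal tails and still fail.

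The second conclusion is that multivariate one-sided tests ask for more. For a scale mixture, the truncated moment $\Lambda$ must grow at a polynomial rate over all ranges of scale, and it is not enough for it to diverge. In practice, the tail of the prior should be strictly fatter than the borderline tail for the precise test.

Two limitations should be noted, both for $r\ge2$ and for estimates whose direction approaches the boundary between one-sided hypotheses. For a standardized prior that is not coarsely unimodal, our only exact criterion is the one obtained from $B_{10}\asymp\{1+J_{\Theta_1}(v)\}/\{1+J_{\Theta_0}(v)\}$. Theorem~\ref{nogo} shows that it cannot be replaced by a condition on the order of $m$. Among independence priors, we have settled such sequences only for normal scale mixtures.

\appendix

\section{Proof of Theorem \ref{arb}}\label{appArb}
Substituting $t=\tau(S+\|x\|^2)^{1/2}$ in \eqref{mstd} gives $m_H=(S+\|x\|^2)^{-N/2}Q_H(v)$, where $Q_H(v)=\int_Hq(\delta,v)\,\Pi(\mathrm d\delta)$ and
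\begin{equation}\label{kernel}
q(\delta,v)=\int_0^\infty t^{N-1}e^{-t^2/2+t\ip v\delta-\|\delta\|^2/2}\dd t=\psi(\ip v\delta)\,e^{-(\|\delta\|^2-\ip v\delta^2)/2}.
\end{equation}
Here $\psi(a)=\int_0^\infty t^{N-1}e^{-(t-a)^2/2}\dd t$, which satisfies $a_+^{N-1}\lesssim\psi(a)\lesssim1+a_+^{N-1}$. The last exponential in \eqref{kernel} is at most $1$, so $J_H\lesssim Q_H\lesssim1+J_H$. The function $q$ is positive and continuous for $\|v\|\le1$. Restricting $\delta$ to a bounded subset of $H$ of positive probability therefore gives $Q_H\gtrsim1$. This proves \eqref{order}.

Since $1-\|v\|^2=S/(S+\|x\|^2)$, it follows that
\[
B_{10}\asymp(1-\|v\|^2)^{(\nu_1-\nu_0)/2}\{1+J(v)\},
\]
which proves parts 1 and 3. For part 2, note that $J(su)\le J(u)$ for $0\le s\le1$. So $B_{10}$ is bounded along the ray through $u$ if $J(u)<\infty$. Conversely, any sequence with $\|v\|\to1$ has a subsequence that converges to a unit vector $u$. Along it $\liminf J(v)\ge J(u)$, by Fatou's lemma.

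For part 4, let $Y=\delta+\xi$ with an independent $\xi\sim N(0,\I^{-1})$. The inner integral in \eqref{mstd}, with $H=\R^r$, is proportional to the density of $Y$ at $\tau x$. In polar coordinates, the average of $m(x,S)$ over $\|x\|=R$ is thus proportional to $R^{-N}E[\|Y\|^{f_1}e^{-S\|Y\|^2/(2R^2)}]$. For $R\ge1$, the average of $B_{10}$ is of order
\[
E\big[\|Y\|^{f_0}(\|Y\|/R)^{\nu_1-\nu_0}e^{-S\|Y\|^2/(2R^2)}\big]\lesssim E\|Y\|^{f_0}.
\]
If $E\|\delta\|^{f_0}<\infty$, this is bounded in $R$, and the test is inconsistent.

Now let $\delta=\rho\,\Omega^{1/2}\omega$, with $\omega$ uniform on the Euclidean unit sphere and independent of $\rho\ge0$. Given $u$, choose $\omega_0$ on that sphere with $\Omega^{1/2}\omega_0=bu$ and $b>0$. For $\rho$ above some $\rho_0$, the event $\|\delta-\rho bu\|\le1$ has conditional probability $\gtrsim\rho^{1-r}$. On this event the integrand of $J(u)$ is $\gtrsim\rho^{N-1}$. Hence $J(u)\gtrsim E[\rho^{f_1};\rho>\rho_0]$, and part 2 applies.

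\section{Proof of Theorem \ref{dep}}\label{appDep}
Up to a constant,
\[
m(x,S)=\iint\sigma^{-r}e^{-\|x-\theta\|^2/(2\sigma^2)}p(\theta\mid\sigma)\dd\theta\ \bar\pi(\sigma)\dd\sigma .
\]
Put $R=|x|\ge1$. We claim that there are positive constants $c_1$ and $C$ with
\begin{equation}\label{sandwich}
m(x,S)\ge c_1\bar p(2R\one/c)-CR^{-N},\qquad m(R\one,S)\le C\bar p(cR\one/2)+CR^{-N}.
\end{equation}
Since $B_{10}\asymp R^{N_0}m$ and $N_0\le N$, the theorem follows from these bounds.

For the first bound, restrict the integral to $\sigma\le R$ and $|\theta-x|\le\sigma$. There $|\theta|\le2R$, so $p(\theta\mid\sigma)\ge c\,p(2R\one/c\mid\sigma)$. This gives $m\gtrsim\int_0^Rp(2R\one/c\mid\sigma)\bar\pi(\sigma)\dd\sigma$. Integrating \eqref{QU} over the cube $|\delta'|\le ct$ shows that $p(t\one\mid\sigma)\lesssim t^{-r}$, uniformly in $\sigma$. Also $\bar\pi(\sigma>R)\lesssim R^{-f_1}$. So the range $\sigma>R$ contributes $O(R^{-N})$ to $\bar p(2R\one/c)$.

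For the second bound, take $x=R\one$. If $|\theta-x|\le R/2$, then $p(\theta\mid\sigma)\le c^{-1}p(cR\one/2\mid\sigma)$, and the normal factor has a constant integral over $\theta$. The remaining $\theta$ contribute at most a multiple of $\int_0^\infty\sigma^{-N-1}e^{-bR^2/\sigma^2}\dd\sigma\asymp R^{-N}$, for some $b>0$.

\section{Proof of Theorem \ref{mixprec}}\label{appMix}
Let $V=\I^{-1}+D\Omega D$. The usual conjugate calculation shows that $m(x,S)$ is a constant multiple of $E[(\det V)^{-1/2}(S+x'V^{-1}x)^{-N/2}]$. In the ordering of positive definite matrices, $V$ lies between two fixed multiples of $\mathrm{diag}(1+g_j)$. Thus, for all data,
\begin{equation}\label{diag}
m(x,S)\asymp E\Big[\prod_j(1+g_j)^{-1/2}\Big(S+\sum_j\frac{x_j^2}{1+g_j}\Big)^{-N/2}\Big].
\end{equation}
The right side decreases in each $|x_j|$. Among vectors with $|x|=R$ it is therefore smallest at $R\one$, where it is of order $R^{-N}\Lambda(R^2/S)$. Multiplying by $R^{N_0}$ proves the theorem. For later use, note that for a scale mixture \eqref{diag} gives, for all data with $x\ne0$,
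\begin{equation}\label{radial}
m(x,S)\asymp|x|^{-N}\Lambda(|x|^2/S).
\end{equation}

\section{Proof of Theorem \ref{off}}\label{appOff}
On $H^*$ we have $|x-\theta|\ge\eta|x|$, so \eqref{mH} gives $m_{H^*}\lesssim|x|^{-N}$. For both types of prior there is an $M$ such that $\pi(H^*\cap\{|\theta|\le M\sigma\}\mid\sigma)$ is bounded below for $\sigma\ge1$. Restricting \eqref{mH} to this set and to $\sigma\ge|x|$ keeps the exponent bounded, and gives $m_{H^*}\gtrsim|x|^{-N}$. This proves the first statement. With $\R^r$ in place of $H^*$, the same lower bound shows that the precise test is consistent when $\nu_0>\nu_1$.

For a standardized prior, \eqref{order} now gives $P(H^*\mid\y)\asymp1/\{1+J(v)\}$. As in Appendix~\ref{appArb}, $J(v)\to\infty$ as $v\to u$ if $J(u)=\infty$, and otherwise $J$ is bounded on the ray through $u$. If $r=1$, then $d=|x|$, and the two values of $J(u)$ are multiples of $E\delta_+^{f_1}$ and $E\delta_-^{f_1}$.

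\section{Proof of Theorem \ref{main}}\label{appMain}
\underline{Quasi-unimodal densities are coarsely unimodal.} Assume \eqref{QU}, and let $|k_j'|\le\max\{1,c|k_j|/2\}$ for all $j$. Map $\delta\in C_k$ to the point $\delta'\in C_{k'}$ with
\[
|\delta_j'|=(|k_j'|-1)h+c\{|\delta_j|-(|k_j|-1)h\}.
\]
If $|k_j'|=1$, then clearly $|\delta_j'|\le c|\delta_j|$. Otherwise $|\delta_j'|\le c|k_j|h/2\le c(|k_j|-1)h\le c|\delta_j|$. The Jacobian is $c^r$, so $\Pi(C_{k'})\ge c^{r+1}\Pi(C_k)$. Thus \eqref{CU} holds with the constant $c^{r+1}/2$.

\medskip\noindent\underline{Properties of $F$ and $A$.} From now on $c$ is the constant in \eqref{CU}. We use four facts.
\begin{enumerate}
\item[(a)] $F(z')\ge F(z)$ if $|z_j'|\le\max\{h,|z_j|\}$ for all $j$. Also $0<F(0)\le1$.
\item[(b)] $\Pi(C_k)\le F(\delta)$ for $\delta\in C_k$.
\item[(c)] $\Pi(C_{k'})\ge cF(2\delta/c)$ for $\delta$ in the closure of $C_{k'}$.
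\item[(d)] $A(z,T)\le A(z,\mu T)\le\mu^NA(z,T)$ for $\mu\ge1$.
\end{enumerate}
Facts (a) and (b) are immediate from the definition of $F$. For (c), let $|k_j|h\ge2|\delta_j|/c$ for all $j$. If $|k_j'|\ge2$, then $|\delta_j|\ge|k_j'|h/2$, so $|k_j'|\le c|k_j|$. Hence \eqref{CU} applies to $k$ and $k'$. Fact (d) follows from (a) on substituting $\tau=\mu\tau'$.

Put $s=(S+d_H^2)^{1/2}$. No constant in the next two steps depends on $x$ or $S$.

\medskip\noindent\underline{Lower bound.} Choose an orthant $O$ of $H$ at distance $d_H$ from $x$. Obtain $x^O$ from $x$ by setting to zero each coordinate whose sign disagrees with $O$. Then $|x-x^O|=d_H$ and $|x_j^O|\le|x_j|$. For $\tau\le1/s$, take a cell $C$ of $O$ whose closure contains $\tau x^O$. We have $S\tau^2\le1$, and $|\tau x-\delta|\le1+h$ on $C$. By (c) and (a), $\Pi(C)\ge cF(2\tau x/c)$. Hence \eqref{mstd} gives
\[
m_H\gtrsim\int_0^{1/s}\tau^{N-1}F(2\tau x/c)\dd\tau=(c/2)^NA\big(x,2/(cs)\big)\gtrsim A(x,1/s).
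\]

\noindent\underline{Upper bound.} Choose $b\in(0,1/2]$ with $\|a\|^2\ge4b|a|^2$ for all $a$. Since $H$ is a cone, $|\tau x-\delta|\ge\tau d_H$ on $H$. Therefore
\[
m_H\le\int_0^\infty\tau^{N-1}e^{-bs^2\tau^2}\int e^{-b|\tau x-\delta|^2}\,\Pi(\mathrm d\delta)\dd\tau .
\]
For $\delta$ and $\delta'$ in the same cell, $|\tau x-\delta'|^2\le2|\tau x-\delta|^2+2h^2$. Averaging over $\delta'$ in each cell and using (b), we find that the inner integral is
\[
\lesssim\int_{\R^r}e^{-b|w|^2/2}F(\tau x+w)\dd w .
\]
Put $\mu_w=2+2|w|/h$. For any vector $z$ and any $j$, either $|z_j|\ge2|w|$, in which case $|z_j|/\mu_w\le|z_j+w_j|$, or else $|z_j|/\mu_w\le h$. So (a) gives $F(\tau x+w)\le F(\tau x/\mu_w)$. Substituting $\tau=\mu_w\tau'$ and using $\mu_w\ge1$, we obtain
\[
m_H\lesssim\int_{\R^r}\mu_w^Ne^{-b|w|^2/2}\dd w\ \int_0^\infty\tau^{N-1}e^{-bs^2\tau^2}F(\tau x)\dd\tau .
\]
The first factor is a finite constant. By (d), the second is at most
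\begin{equation}\label{cut}
\sum_{i\ge0}e^{-bi^2}A\big(x,(i+1)/s\big)\le A(x,1/s)\sum_{i\ge0}(i+1)^Ne^{-bi^2}.
\end{equation}
This proves the first estimate in \eqref{red}. Applied to $H=\R^r$, with $S+d_H^2$ in place of $S$, it gives $m(x,S+d_H^2)\asymp A(x,1/s)$. The second estimate follows.

\medskip\noindent\underline{The criterion.} Put $z_j=|x_j|/d$, so that $z\in Z$ and $A(x,T)=d^{-N}A(z,dT)$. For fixed $S$ and $d\ge1$, \eqref{red} and (d) give
\[
P(H^*\mid\y)\asymp\frac{A\big(z,d/\sqrt{S+d^2}\big)}{A\big(z,d/\sqrt S\big)}\asymp\frac{A(z,1)}{A(z,d)} .
\]
Every pair $(z,d)$ with $z\in Z$ occurs: if $z_j=1$, take $x_j=d$ and $x_i=-dz_i$ for $i\ne j$. So \eqref{OS} is necessary and sufficient.

\section{Proof of Theorem \ref{mixone}}\label{appMixOne}
By \eqref{red} and \eqref{radial}, $A(z,T)\asymp m(z,T^{-2})\asymp|z|^{-N}\Lambda(|z|^2T^2)$. If $r=1$, then $Z=\{1\}$. In that case \eqref{OS} says that $\Lambda$ is unbounded, which is part 1 by monotone convergence.

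If $r\ge2$, then $|z|$ ranges over $[1,\infty)$, and \eqref{OS} becomes
\begin{equation}\label{PI}
\lim_{\lambda\to\infty}\ \inf_{G\ge1}\ \Lambda(\lambda G)/\Lambda(G)=\infty .
\end{equation}
By Fubini's theorem, $\Lambda(G)=\frac N2\int_0^GW(s)s^{-1}\dd s$. If $U\le CW$ on $[1,\infty)$, then $(\log\Lambda)'(G)\ge\varepsilon/G$ almost everywhere there, with $\varepsilon=N/(2C+2)$. Thus $\Lambda(\lambda G)\ge\lambda^\varepsilon\Lambda(G)$, and \eqref{PI} holds. Conversely, \eqref{PI} provides a $\lambda$ with $\Lambda(\lambda G)\ge2\Lambda(G)$ for all $G\ge1$. Since $W(s)s^{-N/2}$ is nonincreasing,
\[
U(G)\le\Lambda(G)\le\Lambda(\lambda G)-\Lambda(G)\le(\lambda^{N/2}-1)W(G).
\]

\section{Proof of Corollary \ref{blocks}}\label{appBlocks}
Let block $l$ have size $r_l$, and let $x_{(l)}$ be the corresponding part of $x$. Put $a_l=r_l+\kappa_l$ and $a=\sum_la_l=r+\kappa$. The tail assumption gives
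\[
E\big[(1+g)^{-r_l/2}e^{-t^2/(1+g)}\big]\asymp(1+t)^{-a_l}\qquad(t\ge0)
\]
in block $l$. Write the power in \eqref{diag} as a gamma integral and use independence. This gives
\[
m(x,S)\asymp\int_0^\infty\tau^{N-1}e^{-S\tau^2}\prod_l(1+\tau|x_{(l)}|)^{-a_l}\dd\tau .
\]
The product is nonincreasing in $\tau$, so the argument in \eqref{cut} applies. Hence $A(z,T)\asymp m(z,T^{-2})\asymp\tilde A(z,T)$, where
\[
\tilde A(z,T)=\int_0^T\tau^{N-a-1}\varphi_z(\tau)\dd\tau,\qquad\varphi_z(\tau)=\prod_l\Big(\frac{\tau}{1+\tau|z_{(l)}|}\Big)^{a_l}.
\]
For the precise test, the smallest Bayes factor over $|x|=R$ is of order $R^{\nu_0-\nu_1}\int_0^Rt^{N-1}(1+t)^{-a}\dd t$. If $\nu_0=\nu_1$, this diverges exactly when $a\le N$. If $\nu_0<\nu_1$, it diverges exactly when $a<N_0$.

For the one-sided test, note that $\varphi_z$ is increasing.
\begin{itemize}
\item If $a<N$, then $\tilde A(z,\lambda)\ge\lambda^{N-a}\tilde A(z,1)$, so \eqref{OS} holds.
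\item If $a>N$, then $\tilde A(\one,\lambda)$ is bounded, so \eqref{OS} fails.
\item Let $a=N$, with all blocks of size one. For $z\in Z$ some $|z_{(l)}|$ equals $1$, so $\varphi_z(\tau)\le(2\tau)^{a_l}\varphi_z(1)$ for $\tau\le1$. Then $\tilde A(z,1)\lesssim\varphi_z(1)$, while $\tilde A(z,\lambda)\ge\varphi_z(1)\log\lambda$. So \eqref{OS} holds.
\item Let $a=N$, with a block of size at least two. Set one coordinate of that block equal to $1$ and all other coordinates of $z$ equal to $T>1$. For each fixed $\lambda$, $\tilde A(z,\lambda)\sim T^{-N}\log T$ as $T\to\infty$. So \eqref{OS} fails.
\end{itemize}

\section{Proof of Theorem \ref{nogo}}\label{appNogo}
We use the notation of Appendix~\ref{appArb} and put $R=\|x\|$. Let $\Pi_0$ be the standard bivariate $t$ distribution with $N-5/2$ degrees of freedom. By Corollary~\ref{blocks} it is consistent for the one-sided test. By \eqref{radial}, $Q^0(v)=\int q(\delta,v)\,\Pi_0(\mathrm d\delta)\asymp R^{1/2}$ for $R\ge1$. For $i\ge1$ put
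\[
R_i=e^{i^3},\qquad\ell_i=R_i/i,\qquad w_i=R_i^{1/2}\ell_i^{1-N}.
\]
Add to $\Pi_0$ an atom of mass $w_i$ at $(0,-\ell_i)\in\Theta_0$ and an atom of mass $w_ie^{i^2/2}$ at $(i,-\ell_i)\in\Theta_1$, for every $i$. The total mass is finite because $N\ge3$. Call the resulting prior $\Pi$; its normalizing constant plays no role.

Let $\alpha_i$ and $\beta_i$ be the contributions of these two atoms to $Q_{\R^2}(v)$. By \eqref{kernel},
\[
\alpha_i\lesssim R_i^{1/2},\qquad\beta_i=\alpha_i\,E\,e^{iv_1T_i},
\]
where $T_i$ has density proportional to $t^{N-1}e^{-(t+v_2\ell_i)^2/2}$ on $t>0$.

\medskip\noindent\underline{$\Pi$ is consistent.} Let $d\to\infty$. Passing to a subsequence, assume that $v\to u$ and that $H^*$ is constant. The part of $Q_{H^*}$ that comes from $\Pi_0$ is $o(Q^0)$, so only the atoms in $H^*$ need attention.

If $u\ne(0,-1)$, there is $\rho<1$ such that eventually $\ip v\delta\le\rho\|\delta\|$ for all atoms outside a fixed finite set. Then $q$ is bounded on the atoms, and they contribute $O(1)=o(Q^0)$.

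If $u=(0,-1)$, then eventually $|x_1|=d$, $|v_1|\ge d/(2R)$ and $v_2\le-1/2$. The atom of pair $i$ that lies in $H^*$ contributes $\alpha_i$ if $x_1>0$, and $\beta_i\le\alpha_i$ if $x_1<0$. The pairs with $R_i\le R/\sqrt d$ thus contribute $O(R^{1/2}d^{-1/4})=o(Q^0)$ to $Q_{H^*}$. For the other pairs $R_i>\sqrt d$, so $P(T_i\ge\ell_i/4)\to1$ uniformly over them. On that event,
\[
i|v_1|T_i\ge R_id/(8R)\ge\sqrt d/8 .
\]
So, uniformly over these pairs, $\beta_i/\alpha_i\to\infty$ if $x_1>0$ and $\beta_i/\alpha_i\to0$ if $x_1<0$. In both cases the atom in $H^*$ is negligible beside its partner. Hence $P(H^*\mid\y)\to0$.

\medskip\noindent\underline{A perturbation is not.} Obtain $\Pi'$ by moving each atom $(0,-\ell_i)$ to $(\varepsilon_i,-\ell_i)\in\Theta_1$. By continuity and positivity of $q$, we can choose $\varepsilon_i>0$ so small that $q$ changes by a factor between $1/2$ and $2$ for all $\|v\|\le1$. The two marginal likelihoods then agree within a factor of $2$.

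Now take $x=(-i,-R_i)$, so that $\max_jx_j\to-\infty$. Here $\ell_i^2(1-v_2^2)\le S+1$, and \eqref{kernel} gives $\alpha_i\gtrsim R_i^{1/2}\asymp Q^0$. All atoms of $\Pi'$ lie in $\Theta_1$, so $Q_{\Theta_0}\le Q^0\lesssim Q_{\Theta_1}$. Thus $B_{10}$ stays away from zero.

\section{Proof of Theorem \ref{indone}}\label{appInd}
If the test is consistent, then $t^Nm(t\one,S)\to\infty$ by Theorem~\ref{off}. The second bound in \eqref{sandwich} then gives $t^Np(t\one)\to\infty$.

For the converse, write $\|a\|_\Omega^2=a'\Omega^{-1}a$ and $R=\|x\|_\Omega$, and let $\phi_g$ be the $N(0,g\Omega)$ density. Integrating out $\sigma$ in \eqref{mH} gives
\[
m_H\asymp\int_{x+w\in H}(1+\|w\|_\Omega)^{-N}p(x+w)\dd w .
\]
The density $p$ is a decreasing function of $\|\cdot\|_\Omega$. Hence $p(x+w)\ge p(x)$ on the $\|\cdot\|_\Omega$-ball of radius $1/2$ about $-x/(2R)$ when $R\ge1$, and so $m\gtrsim p(x)$.

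Put $\varepsilon=f_1/2$, $b=16N$ and $\eta=\min\{1/2,\varepsilon/(2b)\}$. We claim that, for $R\ge\eta^{-2}$, $\|w\|_\Omega\le\eta R$ and every $g>0$,
\begin{equation}\label{shift}
\phi_g(x+w)\le(1+\|w\|_\Omega)^\varepsilon\phi_g(x)+CR^{-N-r}.
\end{equation}
If $g\le R^2/(b\log R)$, then
\[
\phi_g(x+w)\lesssim g^{-r/2}e^{-R^2/(8g)}\lesssim R^{-r}e^{-R^2/(16g)}\le R^{-N-r}.
\]
Otherwise,
\[
\log\frac{\phi_g(x+w)}{\phi_g(x)}\le\frac{R\|w\|_\Omega}{g}\le\frac{b\|w\|_\Omega\log R}{R}\le2b\eta\log(1+\|w\|_\Omega).
\]
The last step uses the concavity of $\log(1+s)$ on $[0,\eta R]$ and the bound $\eta R\ge\sqrt R$. This proves \eqref{shift}.

Average \eqref{shift} over $g$. On $H^*$ we have $|w|\ge d$, and the region $\|w\|_\Omega>\eta R$ contributes $O(R^{-N})$ because $p$ integrates to one. Therefore
\[
m_{H^*}\lesssim p(x)\int_{|w|\ge d}(1+|w|)^{\varepsilon-N}\dd w+R^{-N}\lesssim p(x)\,d^{-\varepsilon}+R^{-N}.
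\]
So $P(H^*\mid\y)\lesssim d^{-\varepsilon}+1/\{R^Np(x)\}$. This tends to zero as $d\to\infty$, since $p(x)$ depends on $x$ only through $R$.

\section{Proof of the Limit in Example \ref{ex1}}\label{appEx}
Here $r=2$, $N=3$ and $\I=\Omega=I_2$. The prior on $g$ is inverse gamma with shape $1/2$, so $E(1+g)^{1/2}=\infty$. The posterior density of $g$ is proportional to
\[
\pi(g)(1+g)^{1/2}\{1+S(1+g)/\|x\|^2\}^{-3/2}.
\]
This function is of order $1/g$ on $[1,R^2]$, and its integral outside that interval is bounded. Hence the posterior probability of $\log R\le g\le R^2/(\log R)^3$ tends to $1$.

Given such a $g$, $\theta_j$ has a $t_3$ distribution with center $gx_j/(1+g)$ and scale of order $R/\sqrt g$. The ratio of center to scale tends to $0$ for $j=1$ and to $-\infty$ for $j=2$, uniformly over this range of $g$. So $P(\Theta_0\mid\y)\to1/2$. The prior probability of $\Theta_0$ is $1/4$, and therefore $B_{10}\to1/3$.

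\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bayarri, M. J., Berger, J. O., Forte, A., and Garc\'ia-Donato, G. (2012). Criteria for Bayesian model choice with application to variable selection. \emph{Annals of Statistics}, 40, 1550--1577.
\item Bingham, N. H., Goldie, C. M., and Teugels, J. L. (1987). \emph{Regular Variation}. Cambridge University Press.
\item Carvalho, C. M., Polson, N. G., and Scott, J. G. (2010). The horseshoe estimator for sparse signals. \emph{Biometrika}, 97, 465--480.
\item Fan, T.-H., and Berger, J. O. (1992). Behaviour of the posterior distribution and inferences for a normal mean with $t$ prior distributions. \emph{Statistics \& Decisions}, 10, 99--120.
\item Gagnon, P. (2023). Robustness against conflicting prior information in regression. \emph{Bayesian Analysis}, 18, 841--864.
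\item Gronau, Q. F., Ly, A., and Wagenmakers, E.-J. (2020). Informed Bayesian $t$-tests. \emph{The American Statistician}, 74, 137--143.
\item Jeffreys, H. (1961). \emph{Theory of Probability} (3rd ed.). Oxford University Press.
\item Johnson, V. E., and Rossell, D. (2012). Bayesian model selection in high-dimensional settings. \emph{Journal of the American Statistical Association}, 107, 649--660.
\item Klugkist, I., and Hoijtink, H. (2007). The Bayes factor for inequality and about equality constrained models. \emph{Computational Statistics \& Data Analysis}, 51, 6367--6379.
\item Liang, F., Paulo, R., Molina, G., Clyde, M. A., and Berger, J. O. (2008). Mixtures of $g$ priors for Bayesian variable selection. \emph{Journal of the American Statistical Association}, 103, 410--423.
\item Mulder, J., Berger, J. O., Pe\~na, V., and Bayarri, M. J. (2017). On the ubiquity of information inconsistency for conjugate priors. arXiv:1710.09700. A later version appeared as: On the prevalence of information inconsistency in normal linear models, \emph{TEST}, 30 (2021).
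\item O'Hagan, A., and Pericchi, L. (2012). Bayesian heavy-tailed models and conflict resolution: A review. \emph{Brazilian Journal of Probability and Statistics}, 26, 372--401.
\item Porwal, A., and Rodr\'iguez, A. (2024). Dirichlet process mixtures of block $g$ priors for model selection and prediction in linear models. arXiv:2411.00471.
\item Som, A., Hans, C. M., and MacEachern, S. N. (2014). Block hyper-$g$ priors in Bayesian regression. arXiv:1406.6419.
\item Zellner, A., and Siow, A. (1980). Posterior odds ratios for selected regression hypotheses. In \emph{Bayesian Statistics} (pp.\ 585--603). Valencia University Press.
\end{list}

\end{document}
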